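\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}[1]{\mathbb{P}\{#1\}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\rotV}{\mathring{\mathrm{V}}}
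\newcommand{\rmV}{\bar{\mathrm{V}}}
\newcommand{\rotW}{\mathring{\mathrm{W}}}
\newcommand{\rmW}{\bar{\mathrm{W}}}
\newcommand{\rotI}{\mathring{I}}
\newcommand{\rmI}{\bar{I}}
\newcommand{\rotd}{\mathring{\delta}}
\newcommand{\rmd}{\bar{\delta}}
\newcommand{\rms}{\bar{\sigma}}

\title[Phase Transitions from a Tangent Plane]{Phase Transitions in Euclidean Integral Geometry\\ from a Tangent Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lotz and Tropp proved that two weighted versions of the intrinsic volumes of a convex body
concentrate around their means. They deduced sharp phase transitions for random projections,
rotation means, random slices, and the kinematic formula. This paper gives a short proof of
these theorems with the same constants. In each case, a generating function of the sequence is
a marginal of a log-concave function. Its logarithm therefore lies below a tangent plane, and
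this inequality is already the required bound on exponential moments. For the rigid motion
volumes, the key is to use a generating function of two variables. The argument needs no variance
inequality, no differential inequality, and no form of the Alexandrov--Fenchel inequality.
\end{abstract}

\maketitle

\section{Introduction}

In 1840, Steiner~\cite{Ste40} worked out how the volume of a convex solid grows when the solid
is coated with a layer of uniform thickness. The answer is a polynomial in the thickness, and its
normalized coefficients are now called intrinsic volumes. For an $n$-dimensional cube with side
$\lambda$, they are the numbers $\binom{n}{i}\lambda^i$. After division by their sum, they give
the law of a binomial random variable $X$ with success probability $p=\lambda/(1+\lambda)$.
Thus, most of the mass falls on $O(\sqrt{n})$ consecutive indices.

There are two ways to explain this concentration. The familiar one writes $X$ as a sum of
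independent coin flips, which depends on the product structure of the cube. The other starts
from the observation that the generating function $\E a^X=(1-p+pa)^n$ is log-concave. Its
logarithm lies below the tangent line at $a=1$, so
\begin{equation}\label{eq:toy}
\log \E a^X\le (a-1)\,\E X\quad\text{for all $a>0$.}
\end{equation}
A Poisson variable satisfies~\eqref{eq:toy} with equality, and Markov's inequality now gives
Poisson tails for $X$. This explanation makes no reference to independence.

Concentration of the intrinsic volumes for a general convex body was established
in~\cite{LMNPT20}. Lotz \& Tropp~\cite{LT22} then proved concentration for two weighted
sequences, the rotation volumes and the rigid motion volumes, and they used it to locate phase
transitions in four classical formulas of integral geometry. Their proof expresses the second
derivative of a cumulant generating function through a variance on $\R^n$. It bounds that variance
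with a functional inequality, and it then solves a differential inequality. The rigid motion
volumes are the hard case. They lead to a heavy-tailed measure, whose treatment requires a
regularization, a Hessian computation, and Nguyen's dimensional variance inequality~\cite{Ngu14}.

This paper shows that the tangent argument~\eqref{eq:toy} proves all of these concentration
theorems. Log-concavity comes from Pr\'ekopa's theorem on marginals, whose elementary
proof is included. The new ingredient is a two-variable generating function for the rigid motion
volumes, in which the heavy-tailed measure is replaced by a log-concave one in one more dimension.
The whole concentration argument is contained in Sections~\ref{sec:lc} and~\ref{sec:conc}.

\section{Weighted Intrinsic Volumes}

This section fixes notation, which agrees with~\cite{LT22}. References to numbered items
in that paper follow its arXiv version.

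\subsection{Notation}

Throughout, $n\ge1$, and $\K,\M\subset\R^n$ are nonempty compact convex sets, possibly without
interior. We write $\B^n$ for the Euclidean unit ball, and we set
\[
\kappa_j:=\frac{\pi^{j/2}}{\Gamma(1+j/2)}\quad\text{and}\quad
\omega_{j+1}:=\frac{2\pi^{(j+1)/2}}{\Gamma((j+1)/2)}\quad\text{for $j\ge0$.}
\]
Legendre's duplication formula for the gamma function reads
\begin{equation}\label{eq:dup}
j!\,\kappa_j\,\omega_{j+1}=2\,(2\pi)^j.
\end{equation}

\subsection{Intrinsic Volumes}

The intrinsic volumes $\V_i(\K)\ge0$ are defined by Steiner's formula~\cite[Chap.~4]{Sch14}.
Since $\V_i$ is homogeneous of degree $i$, the formula can be written as
\begin{equation}\label{eq:steiner}
\operatorname{vol}_n(s\K+r\B^n)=\sum_{i=0}^n s^i\,r^{n-i}\,\kappa_{n-i}\,\V_i(\K)
\quad\text{for $s>0$ and $r\ge0$.}
\end{equation}
We have $\V_0(\K)=1$, and we put $\V_i(\emptyset):=0$.

\subsection{Weights and Random Variables}

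\begin{definition}[Weighted Intrinsic Volumes]\label{def:weights}
For $0\le i\le n$, the \emph{rotation volumes} and the \emph{rigid motion volumes} of $\K$ are
\[
\rotV_i(\K):=\frac{\omega_{n+1}}{\omega_{i+1}}\,\V_{n-i}(\K)\quad\text{and}\quad
\rmV_i(\K):=\frac{\omega_{n+1}}{\omega_{i+1}}\,\V_{i}(\K).
\]
Their sums over $i$ are $\rotW(\K)$ and $\rmW(\K)$. For a set lying in an $m$-dimensional flat,
a superscript $m$ means that $n$ is replaced by $m$ in these definitions. Introduce random
variables with laws
\[
\Prob{\rotI_\K=n-i}=\frac{\rotV_i(\K)}{\rotW(\K)}\quad\text{and}\quad
\Prob{\rmI_\K=n-i}=\frac{\rmV_i(\K)}{\rmW(\K)}.
\]
Their means are the \emph{central volumes} $\rotd(\K):=\E\rotI_\K$ and $\rmd(\K):=\E\rmI_\K$.
Last, set
\[
\rms^2(\K):=\min\big\{\rmd(\K),\ n+1-\rmd(\K)\big\}.
\]
\end{definition}

We drop $\K$ from the notation when only one body is present.

\section{Main Results I: Concentration}

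\subsection{Poisson and Binomial Bounds}

The tail bounds in the next two theorems are the main concentration results of
Lotz \& Tropp~\cite[Sec.~3.2]{LT22}. Their finer estimates on variances and cumulants, including
those for the unweighted intrinsic volumes, are recovered in Appendix~\ref{app:refined}.

\begin{bigthm}[Rotation Volumes: Concentration]\label{thm:rot}
For every nonempty convex body $\K\subset\R^n$, all $\theta\in\R$, and all $t>0$,
\[
\E\e^{\theta\rotI}\le\exp\big(\rotd\,(\e^\theta-1)\big)
\quad\text{and}\quad
\Prob{|\rotI-\rotd|\ge t}\le2\exp\left(\frac{-t^2/2}{\rotd+t/3}\right).
\]
\end{bigthm}

\begin{bigthm}[Rigid Motion Volumes: Concentration]\label{thm:rm}
Let $\K\subset\R^n$ be a nonempty convex body, and put $p:=\rmd/(n+1)$. For all $\theta\in\R$
and all $t>0$,
\[
\E\e^{\theta\rmI}\le\big(1-p+p\,\e^{2\theta}\big)^{(n+1)/2}
\quad\text{and}\quad
\Prob{|\rmI-\rmd|\ge t}\le2\exp\left(\frac{-t^2/4}{\rms^2+t/3}\right).
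\]
\end{bigthm}

\noindent
Both proofs are completed in Section~\ref{sec:conc}.

\subsection{Proof Strategy}

We prove that the two functions
\[
a\longmapsto\E a^{\rotI}\qquad\text{and}\qquad
(a,b)\longmapsto\E\big[a^{(n+1-\rmI)/2}\,b^{\rmI/2}\big]
\]
are log-concave. By Steiner's formula, each is a multiple of an integral of $\e^{-J}$, where $J$
is built from the distance to a dilate of $\K$. The point is to choose the parameters so that
$J$ is convex in the parameters and the integration variables jointly. Pr\'ekopa's theorem then
applies, and we take the tangent at the point where every parameter equals one.

\subsection{Comparison with Prior Work}

Integrals of the distance function entered this subject with Hadwiger~\cite{Had75}, and they are
basic to~\cite{LMNPT20,LT22}. The closest precedent for our method is due to Fradelizi, Madiman \&
Wang~\cite[Thm.~2.9]{FMW16}. They combine Pr\'ekopa's theorem with the convexity of a perspective
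function to show that $a\mapsto a^n\int f^a$ is log-concave whenever $f$ is log-concave on $\R^n$.
The log-concavity that we need for rotation volumes is the case $f=\e^{-2\pi\dist(\cdot,\K)}$ of
their theorem. Lotz \& Tropp use a variance bound that follows from it, whereas we use it
directly as a statement about a generating function. In a similar vein, Alonso-Guti\'errez,
Hern\'andez Cifre \& Yepes Nicol\'as~\cite{AHY21} derive log-concavity of the Wills functional
from the Pr\'ekopa--Leindler inequality. We have not found the two-variable argument for rigid
motion volumes in the literature.

Another route begins with the Alexandrov--Fenchel inequality, which makes the law of $\rotI$
ultra-log-concave. Theorem~\ref{thm:rot} then follows from the work of Aravinda, Marsiglietti \&
Melbourne~\cite{AMM22}, whose proof applies the tangent argument~\eqref{eq:toy} to truncated
Poisson laws. Marsiglietti \& Melbourne~\cite{MM22} simplify this route by means of the convex
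order. For rigid motion volumes, their method gives a comparison with a Euclidean ball, after which
the ball still has to be estimated. The proof here needs neither the Alexandrov--Fenchel
inequality nor an analysis of extremal cases.

\section{Main Results II: Phase Transitions}

The next two theorems contain the four phase transitions of~\cite[Sec.~4]{LT22}. Fix a level
$\alpha\in(0,1)$, write $\ell:=\log(1/\alpha)$, and define the widths
\[
\mathring t(v):=\sqrt{2v\ell}+\tfrac23\ell\quad\text{and}\quad
\bar t(v):=\sqrt{4v\ell}+\tfrac43\ell\quad\text{for $v\ge0$.}
\]
The dimension $m$ belongs to $\{0,1,\dots,n\}$.

\subsection{Rotations}

Let $\nu$ and $\nu_m$ be the invariant probability measures on $\mathrm{SO}(n)$ and on the
Grassmannian of $m$-dimensional subspaces. Write $\K|\mathsf L$ for the orthogonal projection of
$\K$ onto $\mathsf L$. Define
\[
\mathrm{RandProj}_m(\K):=\int\frac{\rotW^m(\K|\mathsf L)}{\rotW(\K)}\,\nu_m(\mathrm d\mathsf L),
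\qquad
\mathrm{RotMean}(\K,\M):=\int\frac{\rotW(\K+O\M)}{\rotW(\K)\,\rotW(\M)}\,\nu(\mathrm dO).
\]

\begin{bigthm}[Rotations: Phase Transitions]\label{thm:rot-phase}
Both integrals lie in $[0,1]$. With $\rotd:=\rotd(\K)$ and $\mathring\Delta:=\rotd(\K)+\rotd(\M)$,
\begin{align*}
m&\le\rotd-\mathring t(\rotd)&&\text{implies}&\mathrm{RandProj}_m(\K)&\le\alpha;\\
m&\ge\rotd+\mathring t(\rotd)&&\text{implies}&\mathrm{RandProj}_m(\K)&\ge1-\alpha;\\
\mathring\Delta&\ge n+\mathring t(\mathring\Delta)&&\text{implies}&\mathrm{RotMean}(\K,\M)&\le\alpha;\\
\mathring\Delta&\le n-\mathring t(\mathring\Delta)&&\text{implies}&\mathrm{RotMean}(\K,\M)&\ge1-\alpha.
\end{align*}
\end{bigthm}

\subsection{Rigid Motions}

Let $\mu$ be the measure on proper rigid motions $x\mapsto Ox+y$ obtained from $\nu$ and Lebesgue
measure. Let $\mu_m$ be the motion-invariant measure on $m$-dimensional flats that gives mass
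$\kappa_{n-m}$ to the flats meeting $\B^n$. Define
\[
\mathrm{RandSlice}_m(\K):=\int\frac{\rmW^m(\K\cap\mathsf E)}{\rmW(\K)}\,\mu_m(\mathrm d\mathsf E),
\qquad
\mathrm{Kinematic}(\K,\M):=\int\frac{\rmW(\K\cap g\M)}{\rmW(\K)\,\rmW(\M)}\,\mu(\mathrm dg).
\]

\begin{bigthm}[Rigid Motions: Phase Transitions]\label{thm:rm-phase}
Both integrals lie in $[0,1]$. With $\bar\Delta:=\rmd(\K)+\rmd(\M)$ and
$\bar v:=\rms^2(\K)+\rms^2(\M)\le\bar\Delta$,
\begin{align*}
m&\le\rmd(\K)-\bar t(\rms^2(\K))&&\text{implies}&\mathrm{RandSlice}_m(\K)&\le\alpha;\\
m&\ge\rmd(\K)+\bar t(\rms^2(\K))&&\text{implies}&\mathrm{RandSlice}_m(\K)&\ge1-\alpha;\\
\bar\Delta&\ge n+\bar t(\bar v)&&\text{implies}&\mathrm{Kinematic}(\K,\M)&\le\alpha;\\
\bar\Delta&\le n-\bar t(\bar v)&&\text{implies}&\mathrm{Kinematic}(\K,\M)&\ge1-\alpha.
\end{align*}
\end{bigthm}

\noindent
Section~\ref{sec:phase} contains the proofs of Theorems~\ref{thm:rot-phase} and~\ref{thm:rm-phase}.

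\begin{remark}[Normalization of Slices]
We measure a slice in its own dimension $m$, as we do a projection. The text of~\cite{LT22}
prescribes dimension $n$ for slices, but the slicing identity used there requires dimension $m$.
The other choice multiplies the integral by $\omega_{n+1}/\omega_{m+1}$. For $n=1$, $m=0$, and
$\K=[0,\lambda]$, it would give the value $\pi\lambda/(\pi+\lambda)$, which can exceed one.
\end{remark}

\section{From Distance Integrals to Log-Concavity}\label{sec:lc}

This section contains the geometric part of the proof. Fix the body $\K$, and abbreviate
\[
d(x,s):=\dist(x,s\K)\quad\text{for $x\in\R^n$ and $s>0$.}
\]

\subsection{The Distance Integrals}

\begin{lemma}[Generating Functions as Integrals]\label{lem:integrals}
For all $a,b,s>0$,
\begin{align}
\int_{\R^n}\e^{-2\pi d(x,a)}\dd x&=\frac{2\rotW}{\omega_{n+1}}\cdot\E a^{\rotI};\label{eq:int-rot}\\
\int_{\R^n}\e^{-\pi d(x,s)^2/b}\dd x&=\sum_{i=0}^n s^i\,b^{(n-i)/2}\,\V_i;\label{eq:int-wills}\\
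\int_0^\infty\!\!\int_{\R^n}\e^{-\pi s^2/a-\pi d(x,s)^2/b}\dd x\dd s
&=\frac{\rmW}{\omega_{n+1}}\cdot\E\big[a^{(n+1-\rmI)/2}\,b^{\rmI/2}\big].\label{eq:int-rm}
\end{align}
\end{lemma}

\begin{proof}
Let $f$ be a smooth function that decreases to zero on $[0,\infty)$, so that
$f(u)=\int_u^\infty|f'(r)|\dd r$. The set $\{x:d(x,s)\le r\}$ equals $s\K+r\B^n$. Hence,
Tonelli's theorem and~\eqref{eq:steiner} give
\[
\int_{\R^n}f(d(x,s))\dd x=\sum_{i=0}^n s^i\,\V_i\cdot\kappa_{n-i}\int_0^\infty r^{n-i}\,|f'(r)|\dd r.
\]
For $f(r)=\e^{-2\pi r}$, the number $\kappa_j\int_0^\infty r^j|f'(r)|\dd r$ equals
$j!\,\kappa_j/(2\pi)^j=2/\omega_{j+1}$, by~\eqref{eq:dup}. This proves~\eqref{eq:int-rot}.
For $f(r)=\e^{-\pi r^2/b}$, it equals $\kappa_j\,(b/\pi)^{j/2}\,\Gamma(1+j/2)=b^{j/2}$, which
proves~\eqref{eq:int-wills}. To reach~\eqref{eq:int-rm}, integrate~\eqref{eq:int-wills} against
$\e^{-\pi s^2/a}$ and use
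\[
\int_0^\infty s^i\,\e^{-\pi s^2/a}\dd s=\frac{a^{(i+1)/2}}{\omega_{i+1}}.\qedhere
\]
\end{proof}

\subsection{The Tangent Inequalities}

The only inequality that we import is the following form of Pr\'ekopa's theorem~\cite{Pre73}.
Appendix~\ref{app:prekopa} gives a proof.

\begin{fact}[Pr\'ekopa]\label{fact:prekopa}
Let $\Omega$ be an open convex subset of a Euclidean space, and let $D$ be a product of finitely
many open intervals. Suppose that $J:\Omega\times D\to\R$ is convex and that
$F(y):=\int_D\e^{-J(y,z)}\dd z$ is finite for each $y\in\Omega$. Then $\log F$ is concave.
\end{fact}

\begin{proposition}[Tangent Inequalities]\label{prop:tangent}
For all $a,b>0$,
\begin{align}
\log\E a^{\rotI}&\le\rotd\,(a-1);\label{eq:tan-rot}\\
\log\E\big[a^{(n+1-\rmI)/2}\,b^{\rmI/2}\big]&\le\frac{n+1-\rmd}{2}\,(a-1)+\frac{\rmd}{2}\,(b-1).\label{eq:tan-rm}
\end{align}
\end{proposition}

\begin{proof}
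The function $d(x,s)$ is jointly convex, because it is the minimum of $\|x-y\|$ over $y$ subject
to $(y,s)$ lying in the convex cone $\{(y,s):s>0,\ y\in s\K\}$. It follows that
\[
\frac{d(x,s)^2}{b}=\sup_{c\ge0}\ \big[2c\,d(x,s)-c^2b\big]
\]
is convex in $(x,s,b)$. In the same way, $s^2/a$ is convex in $(s,a)$. Therefore, the integrands
in~\eqref{eq:int-rot} and~\eqref{eq:int-rm} are log-concave in all of their variables jointly.

By Fact~\ref{fact:prekopa}, the left-hand sides of~\eqref{eq:tan-rot} and~\eqref{eq:tan-rm} are
concave functions of $a$ and of $(a,b)$. They are smooth, and they vanish at $a=b=1$. At that
point, each partial derivative is the mean of the corresponding exponent. So the right-hand sides
are their tangents, and a concave function lies below its tangents.
\end{proof}

\begin{remark}[Geometric Interpretation]
The exponent in~\eqref{eq:int-rm} is homogeneous of degree two in $(x,s)$, so the integral is a
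constant multiple of the volume of $\{(x,s): s>0,\ s^2/a+d(x,s)^2/b\le1\}$. The closure of this set is the
$L_2$ sum, in the sense of Firey~\cite{Fir62}, of a dilated pyramid over $\K$ and a dilated copy of
$\B^n$ in $\R^{n+1}$. This picture accounts for the exponent $(n+1)/2$ in Theorem~\ref{thm:rm}.
It plays no role in the proof.
\end{remark}

\section{From Log-Concavity to Concentration}\label{sec:conc}

It remains to substitute values for $a$ and $b$ and to apply Markov's inequality.

\subsection{Bernstein's Inequality}

Let $\varphi(u):=\e^u-1-u$, and note that $\varphi(u)\le\varphi(|u|)$. For $v\ge0$ and $c>0$, we
say that a bounded random variable $Y$ has \emph{type} $(v,c)$ when
\[
\log\E\e^{\theta(Y-\E Y)}\le v\,\varphi(c|\theta|)/c^2\quad\text{for all $\theta\in\R$.}
\]
If independent variables have types $(v_1,c)$ and $(v_2,c)$, then their sum has type $(v_1+v_2,c)$.
The next result is standard; compare~\cite[Chap.~2]{BLM13}.

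\begin{lemma}[Bernstein]\label{lem:bernstein}
Suppose that $Y$ has type $(v,c)$. For each choice of sign and each $t>0$,
\[
\Prob{\pm(Y-\E Y)\ge t}\le\exp\left(\frac{-t^2/2}{v+ct/3}\right).
\]
The right-hand side is at most $\alpha=\e^{-\ell}$ when $t=\sqrt{2v\ell}+\tfrac23c\ell$.
\end{lemma}

\begin{proof}
We may assume $v>0$, since the case $v=0$ follows by taking a limit. The bound
$k!\ge2\cdot3^{k-2}$ for $k\ge2$ gives $\varphi(u)\le(u^2/2)/(1-u/3)$ for $0\le u<3$. By Markov's
inequality, the logarithm of the probability is at most
\[
\frac{v\theta^2/2}{1-c\theta/3}-\theta t\quad\text{for $0<\theta<3/c$.}
\]
Choose $\theta=t/(v+ct/3)$ to obtain the tail bound. For the stated value of $t$, we have
$t^2=t\sqrt{2v\ell}+\tfrac23c\ell t\ge2\ell\,(v+ct/3)$.
\end{proof}

\subsection{Rotation Volumes}

\begin{proof}[Proof of Theorem~\ref{thm:rot}]
The first claim is~\eqref{eq:tan-rot} with $a=\e^\theta$. After centering, it reads
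$\log\E\e^{\theta(\rotI-\rotd)}\le\rotd\,\varphi(\theta)$. Thus,
\begin{equation}\label{eq:type-rot}
\rotI\ \text{ has type }\ (\rotd,1).
\end{equation}
Lemma~\ref{lem:bernstein} gives the tail bound.
\end{proof}

\subsection{Rigid Motion Volumes}

\begin{proof}[Proof of Theorem~\ref{thm:rm}]
Put $z:=1-p+p\,\e^{2\theta}$, and apply~\eqref{eq:tan-rm} with $(a,b)=(1/z,\ \e^{2\theta}/z)$.
The right-hand side is $\tfrac{n+1}{2}\,[(1-p)a+pb-1]=0$, while the left-hand side is
$\log\E\e^{\theta\rmI}-\tfrac{n+1}{2}\log z$. This proves the first claim.

Next, apply~\eqref{eq:tan-rm} with $(a,b)=(1,\e^{2\theta})$ and with $(a,b)=(\e^{-2\theta},1)$.
After centering,
\[
\log\E\e^{\theta(\rmI-\rmd)}\le\min\left\{\frac{\rmd}{2}\,\varphi(2\theta),\
\frac{n+1-\rmd}{2}\,\varphi(-2\theta)\right\}\le\frac{\rms^2}{2}\,\varphi(2|\theta|).
\]
Thus,
\begin{equation}\label{eq:type-rm}
\rmI\ \text{ has type }\ (2\rms^2,2).
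\end{equation}
Lemma~\ref{lem:bernstein} gives the tail bound.
\end{proof}

\section{Moving Flats and Bodies: Phase Transitions}\label{sec:phase}

The passage from concentration to phase transitions is the one found by
Lotz \& Tropp~\cite[Secs.~10--11]{LT22}. We repeat it to keep the paper self-contained.

\subsection{The Exact Formulas}

For nonnegative integers with $i_1+i_2=j_1+j_2$, define
\begin{equation}\label{eq:structure}
c^{i_1,i_2}_{j_1,j_2}:=\frac{i_1!\,\kappa_{i_1}\,i_2!\,\kappa_{i_2}}{j_1!\,\kappa_{j_1}\,j_2!\,\kappa_{j_2}}
=\frac{\omega_{j_1+1}\,\omega_{j_2+1}}{\omega_{i_1+1}\,\omega_{i_2+1}}.
\end{equation}
The second expression follows from~\eqref{eq:dup}. The classical identities below appear
in~\cite[Thms.~6.2.2, 5.1.1, 6.1.1, 5.1.3]{SW08}.

\begin{fact}[Projection, Crofton, Rotation Mean, and Kinematic Formulas]\label{fact:formulas}
For $0\le i\le m$,
\begin{align*}
\int\V_i(\K|\mathsf L)\,\nu_m(\mathrm d\mathsf L)&=c^{m,n-i}_{n,m-i}\,\V_i(\K);\\
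\int\V_i(\K\cap\mathsf E)\,\mu_m(\mathrm d\mathsf E)&=c^{m,n-m+i}_{i,n}\,\V_{n-m+i}(\K).
\end{align*}
For $0\le i\le n$,
\begin{align*}
\int\V_i(\K+O\M)\,\nu(\mathrm dO)&=\sum_{j=0}^i c^{n+j-i,n-j}_{n-i,n}\,\V_j(\K)\,\V_{i-j}(\M);\\
\int\V_i(\K\cap g\M)\,\mu(\mathrm dg)&=\sum_{j=i}^n c^{j,n+i-j}_{i,n}\,\V_j(\K)\,\V_{n+i-j}(\M).
\end{align*}
\end{fact}

\subsection{The Approximate Formulas}

\begin{proof}[Proof of Theorems~\ref{thm:rot-phase} and~\ref{thm:rm-phase}]
Take the random variables attached to $\K$ to be independent of those attached to $\M$.
By~\eqref{eq:structure}, the weights in Definition~\ref{def:weights} absorb the constants in
Fact~\ref{fact:formulas}, and the four identities become
\begin{align*}
\int\rotV^m_{m-i}(\K|\mathsf L)\,\nu_m(\mathrm d\mathsf L)&=\rotW(\K)\cdot\Prob{\rotI_\K=i};\\
\int\rmV^m_i(\K\cap\mathsf E)\,\mu_m(\mathrm d\mathsf E)&=\rmW(\K)\cdot\Prob{\rmI_\K=m-i};\\
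\int\rotV_{n-i}(\K+O\M)\,\nu(\mathrm dO)&=\rotW(\K)\,\rotW(\M)\cdot\Prob{\rotI_\K+\rotI_\M=i};\\
\int\rmV_i(\K\cap g\M)\,\mu(\mathrm dg)&=\rmW(\K)\,\rmW(\M)\cdot\Prob{\rmI_\K+\rmI_\M=n-i}.
\end{align*}
Sum each identity over $i$. Each of the four integrals in the theorems is then a probability
$\Prob{Y\le k}$, as listed below. The types come from~\eqref{eq:type-rot} and~\eqref{eq:type-rm}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c}
\text{Integral}&Y&k&\E Y&\text{Type }(v,c)\\\hline
\mathrm{RandProj}_m(\K)&\rotI_\K&m&\rotd(\K)&(\rotd(\K),1)\\
\mathrm{RandSlice}_m(\K)&\rmI_\K&m&\rmd(\K)&(2\rms^2(\K),2)\\
\mathrm{RotMean}(\K,\M)&\rotI_\K+\rotI_\M&n&\mathring\Delta&(\mathring\Delta,1)\\
\mathrm{Kinematic}(\K,\M)&\rmI_\K+\rmI_\M&n&\bar\Delta&(2\bar v,2)
\end{array}
\]
In every row, $t:=\sqrt{2v\ell}+\tfrac23c\ell$ is the stated transition width.
Lemma~\ref{lem:bernstein} shows that $\Prob{Y\le k}\le\alpha$ when $k\le\E Y-t$ and that
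$\Prob{Y\le k}\ge1-\alpha$ when $k\ge\E Y+t$.
\end{proof}

\section{Conclusions and Outlook}

The concentration of weighted intrinsic volumes, and hence the four phase transitions, can be
traced to one elementary fact: the distance from $x$ to $s\K$ is convex in $(x,s)$. The same
convexity holds when the distance is measured in any norm, and Steiner's formula then involves
mixed volumes. It would be interesting to know whether the resulting weighted sequences also
govern phase transitions in geometric problems.

\appendix

\section{Pr\'ekopa's Theorem}\label{app:prekopa}

We include the usual transport proof of Fact~\ref{fact:prekopa}; see~\cite{Gar02} for its history.

Suppose first that $D$ is an interval, and let $Q\subset D$ be a compact interval of positive
length. The convex function $J$ is continuous, so $F_Q(y):=\int_Q\e^{-J(y,z)}\dd z$ is positive
and finite. Fix $y_0,y_1\in\Omega$ and $\lambda\in(0,1)$. For $j=0,1$, let $z_j:[0,1]\to Q$ be the
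quantile function of the density proportional to $\e^{-J(y_j,\cdot)}$ on $Q$. It is an increasing
$C^1$ bijection, and
\[
\e^{-J(y_j,z_j(u))}\,z_j'(u)=F_Q(y_j)\quad\text{for $0\le u\le1$.}
\]
Put $y:=(1-\lambda)y_0+\lambda y_1$ and $z:=(1-\lambda)z_0+\lambda z_1$. The map $z$ is again an
increasing $C^1$ bijection onto $Q$. Convexity of $J$ and the inequality
$z'\ge(z_0')^{1-\lambda}(z_1')^\lambda$ yield
\[
F_Q(y)=\int_0^1\e^{-J(y,z(u))}\,z'(u)\dd u\ge F_Q(y_0)^{1-\lambda}\,F_Q(y_1)^\lambda.
\]
Thus, $-\log F_Q$ is a finite convex function on $\Omega$.

For general $D$, apply this step to one coordinate at a time, treating the other coordinates as
part of $y$. It follows that $F_Q$ is log-concave for each compact box $Q\subset D$ with nonempty
interior. Let $Q$ increase to $D$, and use monotone convergence.\qed

\section{Refined Concentration}\label{app:refined}

This appendix derives the finer estimates of~\cite[Thms.~6.1, 6.3, D.1]{LT22}. They also concern
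the unweighted random variable $I$, for which $\Prob{I=n-i}$ is proportional to $\V_i(\K)$. Write
$\delta:=\E I$. We exclude the case where $\K$ is a point, since all three variables are then
constant. The cumulant bounds are stated for centered variables and in terms of $|\theta|$, which
is the form that produces the tail bounds in~\cite{LT22}.

\begin{theorem}[Variances and Cumulants]\label{thm:refined}
Let $\K\subset\R^n$ be a convex body with more than one point.
\begin{enumerate}
\item We have $\Var[\rotI]\le\rotd$ and $\log\E\e^{\theta(\rotI-\rotd)}\le\rotd\,\varphi(\theta)$
for all $\theta\in\R$.
\item Let $(Y,N)$ be either $(\rmI,n+1)$ or $(I,n)$. Put $p:=\E Y/N$, $q:=1-p$, and $v:=2Npq$. Then
\[
\Var[Y]\le v\quad\text{and}\quad
\log\E\e^{\theta(Y-\E Y)}\le v\,\varphi(\beta|\theta|)/\beta^2,
\]
where $\beta:=2q$ for $\theta\ge0$ and $\beta:=2p$ for $\theta<0$.
\item We have $\Var[I]\le2\delta(n-\delta)/(n+\delta)$.
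\end{enumerate}
\end{theorem}

\begin{proof}
(1) The cumulant bound was obtained in the proof of Theorem~\ref{thm:rot}. Comparing the terms of
order $\theta^2$ gives the variance bound.

(2) The integrand in~\eqref{eq:int-wills} is log-concave in $(x,s,b)$. So the argument for
Proposition~\ref{prop:tangent} also gives
\begin{equation}\label{eq:tan-wills}
\log\E\big[s^{n-I}\,b^{I/2}\big]\le(n-\delta)(s-1)+\frac{\delta}{2}\,(b-1)\quad\text{for $s,b>0$.}
\end{equation}
Set $s=\sqrt a$ and use $\sqrt a-1\le(a-1)/2$. The result is~\eqref{eq:tan-rm} with $(I,n)$ in
place of $(\rmI,n+1)$. In both cases, the first paragraph in the proof of Theorem~\ref{thm:rm}
now shows that
\[
\log\E\e^{\theta(Y-\E Y)}\le\frac N2\,\log\E\e^{2\theta Z},
\]
where $Z$ is a centered Bernoulli variable with parameter $p$. We finish with Bennett's
argument~\cite[Sec.~2.7]{BLM13}. The ratio $\varphi(u)/u^2=\int_0^1(1-r)\,\e^{ru}\dd r$ is
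increasing on $\R$, and $2\theta Z\le\beta|\theta|$. Since $\E Z=0$ and $\E Z^2=pq$,
\[
\log\E\e^{2\theta Z}\le\E\varphi(2\theta Z)\le4pq\,\varphi(\beta|\theta|)/\beta^2.
\]
This proves the cumulant bound, and the terms of order $\theta^2$ give $\Var[Y]\le v$.

(3) In~\eqref{eq:tan-wills}, take $s=\e^{-\delta\theta}$ and $b=\e^{(n-\delta)\theta}$. The two
sides agree to first order at $\theta=0$. Comparing second derivatives, we find that
\[
\frac{(n+\delta)^2}{4}\,\Var[I]\le(n-\delta)\,\delta^2+\frac{\delta}{2}\,(n-\delta)^2
=\frac{\delta\,(n-\delta)(n+\delta)}{2}.\qedhere
\]
\end{proof}

An exponential tilt of any of the three laws is the corresponding law for a dilate of $\K$.
Applied to dilates, the variance bounds in Theorem~\ref{thm:refined} are therefore the thermal
variance bounds of~\cite[Props.~6.2, 6.4, D.2]{LT22}.

\end{document}
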